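\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}

\title{Dynamic Equitable Edge Coloring with Polylogarithmic Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fully-dynamic equitable edge coloring: An adaptive adversary inserts and deletes edges of a multigraph, and we must keep the edges colored with $k$ colors so that every vertex sees each color about equally often.

We give a deterministic algorithm that, for every $k$, keeps any two colors within $2$ of each other at every vertex using polylogarithmic amortized recourse. The constant $2$ matches the offline theorem of Hilton and de Werra and is optimal. For general $k$, earlier algorithms with polylogarithmic recourse had an error that grows with the degree.
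\end{abstract}

\section{Introduction}

This paper is about the equitable edge coloring problem: Given a multigraph $G$ and an integer $k$, assign one of $k$ colors to each edge so as to minimize the \emph{discrepancy} $\max_v \max_{\alpha,\beta} |\deg^\alpha(v)-\deg^\beta(v)|$. Here $\deg^\alpha(v)$ counts the edges of color $\alpha$ at $v$, and adjacent edges may share a color.

The offline problem is classical. De Werra \cite{dW71} showed that bipartite graphs have colorings of discrepancy at most $1$, and Hilton and de Werra \cite{HdW82} showed that discrepancy $2$ is achievable in every multigraph. See \cite{XYOHZ08,SY10} for fast algorithms. Such colorings spread connections evenly over $k$ parallel switches, and they reduce proper edge coloring to graphs of low degree. In both uses the graph may change over time. One then wants to keep the discrepancy small while recoloring few edges per update, and the number of recolorings is called the \emph{recourse}.

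For two colors and bipartite graphs, this is the carpooling problem of Fagin and Williams \cite{FW83}, since a $2$-coloring can be read as an orientation. Gupta et al.\ \cite{GGKKS22} gave a fully-dynamic carpooling algorithm with polylogarithmic discrepancy and amortized recourse. Efron, Patel and Stein \cite{EPS24} improved this to discrepancy $3$ with worst-case recourse $O(\log^2 n)$ on $n$-vertex graphs.

Offline, one passes from two colors to $k$ by splitting recursively. As Christiansen \cite{Chr26} points out, this fails in the dynamic setting: every recoloring is an update for the next level, so recourse $\rho$ becomes $\rho^{\log k}$. He instead maintains $k$ color classes of maximum degree $(1+\eps)\Delta/k$ directly, with amortized recourse $O(\eps^{-2}\log n)$, provided that the degree bound $\Delta$ satisfies $\Delta/k\ge 10^4\eps^{-2}\log^2 n$. Ghaffari and Peng \cite{GP26} maintain a splitting with multiplicative error and constant expected recourse against an oblivious adversary. With polylogarithmic recourse, these guarantees leave an error of $\Delta/(k\operatorname{polylog} n)$. At the other extreme, the multicolor algorithm of Akbas and Sra \cite[Appendix A.2]{AS26} gives constant discrepancy, but its recourse bound is linear in $nk$. To our knowledge, it was open whether discrepancy and recourse can both be polylogarithmic for general $k$. We show that they can, and that the offline discrepancy is attainable.

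\begin{theorem}\label{thm:main}
For every $k$, there is a deterministic algorithm for fully-dynamic equitable $k$-edge coloring with discrepancy at most $2$ and amortized recourse $O(\log^{25} N)$, where $N$ bounds the number of vertices and the number of edges present at any time.
\end{theorem}

The main idea is to decide how often each color appears before deciding which edges receive it. We partition the graph into stars and bipartite expanders, and give each part a \emph{table} that prescribes its color counts at every vertex. A local search on the tables keeps the totals within $2$ of each other (Lemma \ref{lem:tables}). A star can follow its table trivially, and the main work is to show that an expander can too (Lemma \ref{lem:expander}). For this, we join the colors by a network of small diameter. Each arc of the network owns a sparse subgraph whose edges only ever take the two colors of that arc. Recoloring along an alternating path in such a subgraph moves a unit of imbalance across the arc and leaves all the subgraphs intact. The costs of successive arcs therefore add instead of multiplying.

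Several ingredients come from earlier work. Lowering a sum of squares along alternating trails is the standard route to the theorem of Hilton and de Werra. Our stars play the role of the edge labelling in \cite{EPS24}, where a vertex balances many edges because their other endpoints have few such edges. That paper also finds short repair paths by growing balls. The decomposition into expanders follows \cite{SW19,BBG22,GGKKS22}, and we use the logarithmic method of Bentley and Saxe \cite{BS80} both there and for flows. Our sampler combines resampling, as in \cite{MT10}, with a pessimistic estimator \cite{Rag88}. A single sparsifier of an expander is maintained against an adaptive adversary in \cite{BBG22}, whereas we need many disjoint ones.

We bound recourse only. As described, the algorithm examines all cuts and so takes exponential time. We have also not tried to optimize the exponent $25$.

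\section{Preliminaries}

\textbf{Notation.} Graphs may have parallel edges but no loops. For a vertex set $S$, we write $\delta(S)$ for the set of current edges with exactly one endpoint in $S$. For a function $x$ on vertices, $x(S)=\sum_{v\in S}x(v)$. The \emph{spread} of a vector is its largest entry minus its smallest. The \emph{movement} of a sequence of vectors $x_1,x_2,\dots$ is $\sum_t\|x_t-x_{t-1}\|_1$, where $x_0=0$. Colors are elements of $\Z_k$. If $k\ge N$ then every edge can have its own color, so we assume $2\le k<N$. We set $L=\lceil\log_2(2N)\rceil$.

\begin{definition}[Fully-Dynamic Equitable Edge Coloring]
The graph starts with no edges, and $N$ is known. In each update, an adversary who sees the current coloring inserts or deletes one edge. The algorithm then outputs a $k$-coloring of the current edges. It has amortized recourse $\rho$ if, for every $T$, it changes the color of an edge at most $\rho T$ times during the first $T$ updates.
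\end{definition}

Discrepancy $2$ cannot be improved for any $k$, because a coloring of a $k$-regular graph with discrepancy at most $1$ is proper, and some $k$-regular graphs have no proper $k$-edge-coloring.

The objects we balance are the following.

\begin{definition}[Blocks and Tables]
A \emph{block} is a bipartite graph $B$ with a sign $s_B(v)\in\{\pm1\}$ recording the side of each vertex. A \emph{table} for $B$ is an array of nonnegative integers $b_B(v,\alpha)$ such that
\begin{enumerate}
\item[(a)] each row $b_B(v,\cdot)$ has sum $\deg_B(v)$ and spread at most $1$, and
\item[(b)] $\sum_v s_B(v)\,b_B(v,\alpha)=0$ for each color $\alpha$.
\end{enumerate}
A coloring of $B$ \emph{realizes} the table if $\deg^\alpha_B(v)=b_B(v,\alpha)$ for all $v$ and $\alpha$. The \emph{load} of $v$ in a family of blocks is $\sum_B\min(\deg_B(v),k)$.
\end{definition}

Every block has a table: on each side, list the edge ends vertex by vertex and label them cyclically with $0,1,\dots,k-1$. A \emph{star} is a block with a single vertex on one side, its center. The other vertices are its leaves.

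We use two standard facts. The first is the integrality of network flows, with or without costs. The second is Hakimi's theorem \cite{Hak65}: a graph has an orientation in which every $v$ has out-degree minus in-degree equal to $x(v)$ if and only if $x(v)\equiv\deg(v)\pmod 2$ for all $v$, $\sum_v x(v)=0$, and $x(S)\le|\delta(S)|$ for all $S$.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Handling Small Loads}

We begin by choosing the tables, without worrying about how to realize them.

\begin{lemma}\label{lem:tables}
Suppose that an initially empty family of blocks changes by adding a block, removing a block, or deleting an edge from a block. Suppose that it always has at most $N$ edges and that every load is at most $\lambda k$, where $\lambda\ge1$. Then we can deterministically maintain tables so that, after each operation, the vector $t(v,\cdot)=\sum_B b_B(v,\cdot)$ has spread at most $2$ for every $v$. The total movement of the tables is $O(\lambda LM)$, where $M$ is the total number of edges in all added blocks.
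\end{lemma}

\begin{proof}
Let $\deg(v)=\sum_B\deg_B(v)$, and consider the potential
\[
\Phi=\sum_{v,\alpha}\big(t(v,\alpha)-\deg(v)/k\big)^2 .
\]
A new block receives an arbitrary table. When an edge $uw$ is deleted from $B$, with $s_B(u)=1$, we decrement a largest entry $b_B(u,\alpha)$ of row $u$ and a largest entry $b_B(w,\beta)$ of row $w$. This preserves (a). If $\alpha\ne\beta$, the signed sums of columns $\alpha$ and $\beta$ are now $-1$ and $1$. Hence some $v$ has $s_B(v)(b_B(v,\beta)-b_B(v,\alpha))=1$, and swapping these two entries restores (b).

Before an operation, each quantity $t(v,\alpha)-\deg(v)/k$ lies in $[-2,2]$. The operation changes each of them by $O(1)$. The sum of the absolute changes is $O(m)$ when a block with $m$ edges is added or removed, and $O(1)$ for a deletion. So the operations contribute $O(M)$ in total, both to $\Phi$ and to the movement.

After each operation, we repeat the following repair as long as the largest spread $D$ is at least $3$. Pick $v_0,\alpha,\beta$ with $t(v_0,\alpha)-t(v_0,\beta)=D$, and let $q(v)=t(v,\alpha)-t(v,\beta)$. Form a bipartite graph whose nodes are the vertices and the blocks, with a \emph{link} between $v$ and $B$ whenever $b_B(v,\alpha)\neq b_B(v,\beta)$. The sign of this link at $v$ is $b_B(v,\alpha)-b_B(v,\beta)\in\{\pm1\}$, and its sign at $B$ is $s_B(v)$ times that. The signs at a vertex $v$ sum to $q(v)$, and by (b) the signs at a block sum to $0$.

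There are at most $2N$ links, and each vertex $v$ has at most $2(\lambda+D)$ of them. To see the latter, let $u_\gamma$ count the blocks with $b_B(v,\gamma)=\lfloor\deg_B(v)/k\rfloor+1$. The average of $u_\gamma$ over all colors $\gamma$ is at most $\lambda$, and $t(v,\gamma)-u_\gamma$ does not depend on $\gamma$. Thus $u_\alpha,u_\beta\le\lambda+D$.

A trail (a walk with no repeated link) from $v_0$ is \emph{alternating} if its first link has sign $+1$ at $v_0$ and consecutive links have opposite signs at the node between them. It is \emph{good} if, moreover, it ends at a vertex $w$ and its last link has a sign $\tau$ at $w$ with $\tau q(w)\ge0$.

\begin{claim}
There is a good trail of length $O((\lambda+D)L)$.
\end{claim}

\begin{proof}
We grow a search tree. Each node $x$ that it reaches gets a sign $o(x)$, and a link is \emph{outgoing} at $x$ if its sign there is $o(x)$. Start with $S_0=\{v_0\}$ and $o(v_0)=1$. To obtain $S_{i+1}$, add each node $x\notin S_i$ that is joined to $S_i$ by a link outgoing at its end in $S_i$. Choose one such link as the tree link of $x$, and let $o(x)$ be the opposite of its sign at $x$. Tree paths are then alternating.

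Suppose that no good trail has length at most $i+1$. Every vertex $v\in S_i$ then has $o(v)q(v)\ge1$, since either $v=v_0$ or the tree path to $v$ is not good. Also, no link $vB$ inside $S_i$ is outgoing at both ends. Such a link would not lie on the tree path to $B$, and appending it to that path would give a good trail.

Let $n_i$ be the number of vertices in $S_i$, not counting blocks, and let $m_i$ be the number of links inside $S_i$. At the nodes of $S_i$, outgoing link ends outnumber the other ends by $\sum_{v\in S_i}o(v)q(v)\ge n_i$. Links inside $S_i$ contribute at most $0$ to this difference. So at least $n_i$ outgoing links leave $S_i$, and
\[
m_{i+1}\ge m_i+n_i\ge m_i+\max\Big(1,\frac{m_i}{2(\lambda+D)}\Big).
\]
As there are at most $2N$ links, this can continue for only $O((\lambda+D)L)$ steps.
\end{proof}

The repair swaps $b_B(v,\alpha)$ and $b_B(v,\beta)$ for every link $vB$ on this trail. This negates the signs of those links, so it changes the sum of signs only at the two ends of the trail. In particular, (a) and (b) still hold. The part of $\Phi$ that can change is $\sum_v q(v)^2/2$. If $w\ne v_0$, it changes by $(2-2D)+(2-2\tau q(w))\le4-2D$. If $w=v_0$, then $\tau=1$ and it changes by $8-4D$. Either way $\Phi$ drops by at least $2D/3$, at a movement of $O((\lambda+D)L)$. Repairs therefore cost $O(\lambda L)$ per unit of potential, which proves the lemma.
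\end{proof}

A table for a single edge is simply a color for that edge. Making every edge its own block gives the following.

\begin{corollary}\label{cor:low}
If the maximum degree never exceeds $\lambda k$, where $\lambda\ge 1$, then discrepancy $2$ can be maintained with amortized recourse $O(\lambda L)$.
\end{corollary}

\subsection{Handling Expanders}

We next show that a dense enough expander can follow any sequence of tables. Fix the parameters
\[
\phi=\frac1{8L},\qquad \eps=\frac{1}{10^5L^4},\qquad h=\lceil\log_2k\rceil,\qquad p=\frac{\eps}{200kh},\qquad d=\Big\lceil\frac{100\ln(8N)}{\eps^2p}\Big\rceil .
\]
Note that $h\le L$ and $2kh\le d=O(kL^{14})$.

\begin{definition}[Expanding Blocks]
Let a block $B$ be created on a vertex set $V_0$ with degrees $\mu(v)\ge d$. Over time it loses edges and vertices, while $\mu$ stays fixed. With current vertex set $V_B$, it is \emph{expanding} if $\mu(V_B)\ge\frac34\mu(V_0)$ and $|\delta(S)|\ge\phi\mu(S)$ for all $S\subseteq V_B$ with $\mu(S)\le\mu(V_B)/2$.
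\end{definition}

\begin{lemma}\label{lem:expander}
Suppose that such a block is created with $m$ edges and is presented at a sequence of times. At each of them it is expanding and comes with a table. If the tables have movement $W$, then a deterministic algorithm realizes each of them with total recourse $O(L^{23}m+L^5W)$.
\end{lemma}

Here lost vertices have zero rows. The proof needs three tools. The first maintains many disjoint samples that behave like random ones, whatever the adversary deletes.

\begin{lemma}\label{lem:sample}
Let $r$ satisfy $rp\le\eps/100$. Let $E$ be a set of $m$ elements subject to deletions, and let $\mathcal C$ be a family of subsets of $E$ with costs $\kappa(C)\ge1$ such that $\sum_Ce^{-\kappa(C)}\le1/4$. Deleted elements disappear from all sets. With $O((m+r)/\eps^2)$ changes in total, we can deterministically maintain disjoint sets $R_1,\dots,R_r\subseteq E$ such that, for all $i$ and all $C\in\mathcal C$,
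\begin{equation}\label{eq:sample}
\big||R_i\cap C|-p|C|\big|\le\eps p|C|+100\kappa(C)/\eps .
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=\eps/8$. Consider all finite sequences $\pi=((C_1,\sigma_1),\dots,(C_\ell,\sigma_\ell))$ with $\ell\ge0$, $C_j\in\mathcal C$ and $\sigma_j\in\{\pm1\}$. Give $\pi$ the weight $\omega(\pi)=\prod_je^{-\kappa(C_j)}$, so that the weights sum to at most $2$. Let $\pi(a)=\sigma_j$ for the first $j$ with $a\in C_j$, and let $\pi(a)=0$ if there is no such $j$. With $x_a$ the indicator of $a\in R_i$, define
\[
Z_i=\sum_\pi\omega(\pi)\prod_{a\in E}\big(1+\eta\,\pi(a)(x_a-p)\big).
\]
The empty sequence shows that $Z_i\ge1$. We start with all $R_i$ empty, so $\sum_i\ln Z_i\le r\ln2+r\eta pm$. Deleting $a$ raises $\ln Z_i$ by at most $2\eta|x_a-p|$. As the samples are disjoint, it raises $\sum_i\ln Z_i$ by at most $2\eta(1+rp)$. It is thus enough to restore \eqref{eq:sample} with $O(\eps^{-2})$ changes per unit decrease of $\sum_i\ln Z_i$.

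At the start and after each deletion, we repair the samples one at a time. While we work on $R_i$, every other sample is empty or satisfied \eqref{eq:sample} at most one deletion ago. So every other sample has at most $2p|C|+200\kappa(C)/\eps$ elements in each $C$.

Suppose that $C$ violates \eqref{eq:sample} for $R_i$, and write $|R_i\cap C|-p|C|=\sigma X$ with $\sigma\in\{\pm1\}$ and $X>0$. Then
\[
p|C|\le X/\eps,\qquad \kappa(C)\le0.08\,\eta X,\qquad \eta X\ge12.5 .
\]
Let $Z'$ be $Z_i$ with the factors for $a\in C$ omitted. We have $\sum_{a\in C}(x_a-p)^2\le X+2p|C|\le3X/\eps$. Keeping only the sequences that begin with $(C,\sigma)$, and using $\ln(1+y)\ge y-y^2$ for $|y|\le1/2$, we obtain
\[
\ln Z_i\ge\ln Z'-\kappa(C)+\eta X-3\eta^2X/\eps\ge\ln Z'+0.54\,\eta X .
\]
Now redraw $R_i\cap C$ by including each element of $C$ that lies in no other sample independently with probability $p$. The factor of such an element has mean $1$. There are at most $4rX/\eps$ other elements of $C$, each with factor at most $1+\eta p$. So the new $Z_i$ has mean at most $Z'e^{4\eta prX/\eps}\le Z'e^{0.04\eta X}$.

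By Markov's inequality, some outcome has $Z_i$ at most four times its mean and $|R_i\cap C|\le4p|C|$. We take the first such outcome in a fixed order. Since $\ln4\le0.12\,\eta X$, this lowers $\ln Z_i$ by at least $\eta X/3$, and it leaves the other $Z_j$ unchanged. It makes at most $X+5p|C|\le6X/\eps$ changes, as required.
\end{proof}

The second tool concerns the network on colors. Let $\Gamma$ be the digraph on $\Z_k$ with an arc $(\alpha,j)$ from $\alpha$ to $\alpha+2^j$ for each $\alpha$ and each $0\le j<h$. A \emph{flow} is a vector on the $kh$ arcs, with negative entries allowed. Its \emph{divergence} is outflow minus inflow, and it is a \emph{circulation} if its divergence is zero.

\begin{lemma}\label{lem:flow}
Let $K\ge0$ be an integer.
\begin{enumerate}
\item[(i)] Every integer vector $z$ on $\Z_k$ with sum $0$ and $\|z\|_\infty\le K$ is the divergence of an integer flow $y$ with $\|y\|_\infty\le K$ and $\|y\|_1\le h\|z\|_1$.
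\item[(ii)] Every integer circulation $y$ with $\|y\|_\infty\le K$ is a sum of $K$ circulations with entries in $\{0,\pm1\}$ whose $\ell_1$ norms add up to $\|y\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose $c\in\{0,\dots,k-1\}$ uniformly, and walk from $\alpha$ to $\alpha+c$ by adding the binary digits of $c$ in increasing order. Let $f_\alpha$ be the expected indicator vector of this walk. Then $\|f_\alpha\|_1\le h$. By translation symmetry, $\sum_\alpha f_\alpha(\beta,j)$ is the probability that digit $j$ of $c$ is $1$, which is at most $1$. The endpoint of the walk is uniform and $z$ has sum $0$, so $\sum_\alpha z(\alpha)f_\alpha$ has divergence $z$ and obeys both bounds. Minimizing $\|y\|_1$ subject to the divergence and to $\|y\|_\infty\le K$ is a minimum-cost flow problem, so it has an integer optimum.

For (ii) with $K\ge1$, flow integrality gives an integer circulation between $\lfloor y/K\rfloor$ and $\lceil y/K\rceil$. Subtracting it from $y$ reverses no sign and leaves entries of absolute value at most $K-1$. The statement follows by induction.
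\end{proof}

The flows of Lemma \ref{lem:flow} need not depend stably on their input. The third tool makes up for this.

\begin{lemma}\label{lem:dyadic}
Let $0=z_0,z_1,\dots$ be integer vectors of $\ell_1$ norm at most $2^L$, with movement $W$. We can write $z_t=z_t^0+\dots+z_t^L$ online so that each term is a difference of two of $z_0,\dots,z_t$ and the following holds. For any map $f$ with $\|f(x)\|_1\le\gamma\|x\|_1$, the $L+1$ sequences $f(z_t^i)$ have total movement $O(\gamma LW)$.
\end{lemma}

\begin{proof}
Let $W_t$ be the movement up to time $t$, and let $\tau_i$ be the first time with $\lfloor W_{\tau_i}/2^i\rfloor=\lfloor W_t/2^i\rfloor$. Set $z_t^i=z_{\tau_i}-z_{\tau_{i+1}}$ for $i<L$, and $z_t^L=z_{\tau_L}$. The terms sum to $z_{\tau_0}=z_t$. Term $i$ has $\ell_1$ norm at most $2^{i+1}$. It changes only when $\lfloor W_t/2^i\rfloor$ does, which happens at most $W/2^i$ times.
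\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:expander}]
Write $s=s_B$, and let $b$ be the current table. We maintain a reference coloring that is close to $b$, express its error as flows in $\Gamma$, and then carry out these flows on the sampled edges.

\medskip\noindent\emph{The reference coloring.}
Apply Lemma \ref{lem:sample} to the edges of $B$ with $r=2kh$, obtaining two samples $R_a^-$ and $R_a^+$ for each arc $a$ of $\Gamma$. The family $\mathcal C$ consists of the cuts $\delta(S)$ for nonempty $S\subseteq V_0$, with costs $|S|\ln(8N)$. This is allowed because $(1+\frac1{8N})^N-1<\frac14$. Since $|\delta(S)|\le\mu(S)$ and $\mu(S)\ge d|S|$, every sample $R$ satisfies
\begin{equation}\label{eq:cuts}
\big||R\cap\delta(S)|-p|\delta(S)|\big|\le2\eps p\mu(S)\qquad\text{for all }S\subseteq V_0 .
\end{equation}
The samples change $O(L^8m)$ times. The choice of $d$ also gives $\eps p\mu(v)\ge1$ and $\phi p\mu(v)\ge8$.

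In the reference coloring, $R_a^-$ has the color at the tail of $a$, and $R_a^+$ has the color at its head. To color the unsampled edges, split each $v$ into $\lceil\eps p\mu(v)\rceil$ copies, each of which may hold $\lceil1/(\eps p)\rceil$ edges. Whenever an edge becomes unsampled, attach it to a copy with room at each endpoint. We run Corollary \ref{cor:low} on this split graph with $\lambda=O(h/\eps^2)=O(L^9)$, which causes $O(L^{18}m)$ recolorings.

Let $g(v,\alpha)$ count the edges at $v$ of reference color $\alpha$, and let $z=g-b$. The unsampled edges contribute at most $4\eps p\mu(v)$ to the spread of $g(v,\cdot)$. Each color is used by $2h$ samples, so by \eqref{eq:cuts} the sampled edges contribute at most $8h\eps p\mu(v)$. Each row of $z$ sums to $0$, and therefore
\[
|z(v,\alpha)|\le13h\eps p\mu(v).
\]
Moreover, $\sum_vs(v)z(v,\alpha)=0$ for each $\alpha$, and $z$ has movement $W'=O(L^{18}m+W)$.

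\medskip\noindent\emph{The flows.}
We will maintain an integer flow $y_v$ for each $v\in V_B$ such that
\begin{equation}\label{eq:flows}
y_v\text{ has divergence }z(v,\cdot),\qquad\sum_{v\in V_B}s(v)y_v=0,\qquad\|y_v\|_\infty\le\phi p\mu(v)/4 .
\end{equation}
For each $v$, decompose the row $z(v,\cdot)$ by Lemma \ref{lem:dyadic}, which applies because its $\ell_1$ norm is at most $2N$. Route each term by Lemma \ref{lem:flow}(i), and let $y_v'$ be the sum of the resulting $L+1$ flows. It has the right divergence, and
\[
\|y_v'\|_\infty\le26(L+1)h\eps p\mu(v)\le52L^2\eps p\mu(v)\le\phi p\mu(v)/8 .
\]
Once $v$ leaves the block we set $y_v'=0$, which at most doubles its movement. The flows $y'_v$ have total movement $O(L^2W')$.

To obtain the middle condition of \eqref{eq:flows}, consider $y^*=-\sum_vs(v)y_v'$. It is a circulation, because $\sum_vs(v)z(v,\cdot)=0$. Its entries are at most $Q=\lfloor52L^2\eps p\mu(V_0)\rfloor$ in absolute value, so $\|y^*\|_1\le khQ\le2N$. Decompose $y^*$ by Lemma \ref{lem:dyadic}, and split each term into $2Q$ circulations by Lemma \ref{lem:flow}(ii). This expresses $y^*$ as a sum over $2(L+1)Q$ \emph{slots}, each holding a circulation with entries in $\{0,\pm1\}$. Their contents have total movement $O(L^3W')$.

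Assign each slot to a vertex of $V_B$, with at most $\phi p\mu(v)/8$ slots at $v$. There is always enough room, since
\[
2(L+1)Q\le208L^3\eps p\mu(V_0)\le\tfrac3{64}\phi p\mu(V_0)\le\sum_{v\in V_B}\lfloor\phi p\mu(v)/8\rfloor .
\]
A slot is reassigned only when its vertex leaves the block. Let $y_v$ be $y_v'$ plus $s(v)$ times the sum of the circulations in the slots of $v$. Then \eqref{eq:flows} holds. Reassigning the slots of $v$ causes movement at most $2khp\mu(v)\le\mu(v)$, and this happens at most once for each $v$. So the flows $y_v$ have total movement $O(L^3W')$.

\medskip\noindent\emph{The actual coloring.}
Unsampled edges take their reference color. For each arc $a$, we color $R_a=R_a^-\cup R_a^+$ with the two colors of $a$, so that exactly $\deg_{R_a^+}(v)+y_v(a)$ edges at each $v$ get the head color. Compared with the reference coloring, this lowers the count of $\alpha$ at $v$ by the divergence of $y_v$ at $\alpha$. The result therefore realizes $g-z=b$. It remains to show that such a coloring of $R_a$ exists and changes little.

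Direct the edges with the head color from the positive side to the negative side, and the other edges the opposite way. The requirement then says that out-degree minus in-degree at $v$ equals
\[
x(v)=s(v)\big(\deg_{R_a^+}(v)-\deg_{R_a^-}(v)+2y_v(a)\big).
\]
These numbers have the right parity. By \eqref{eq:cuts} and \eqref{eq:flows}, they sum to $0$ and satisfy $|x(v)|\le\phi p\mu(v)$. If $S\subseteq V_B$ has $\mu(S)\le\mu(V_B)/2$, then expansion and \eqref{eq:cuts} give
\[
|R_a\cap\delta(S)|\ge(2\phi-4\eps)p\mu(S)\ge\tfrac32\phi p\mu(S).
\]
Since $|x(S)|=|x(V_B\setminus S)|$, Hakimi's theorem shows that a suitable orientation exists.

In any suitable orientation, at least $\phi p\mu(S)/4$ edges leave such a set $S$, and at least that many enter it. Each vertex $v$ meets at most $3p\mu(v)$ edges of $R_a$. So forward and backward balls grow in $\mu$-weight by a factor $1+\phi/12$ per step until they exceed half of $\mu(V_B)$. Hence every vertex of $V_B$ reaches every other by a directed path of length at most some $\ell=O(L^2)$.

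Let $O$ be the previous orientation, restricted to the surviving edges of $R_a$ and extended arbitrarily to the new ones. Let $x^O$ be its vector of out-degrees minus in-degrees. We choose a suitable orientation $O'$ that differs from $O$ on a smallest set $F$ of edges. No directed cycle of $O'$ has more than half of its edges in $F$, since reversing it would shrink $F$. In particular, $F$ is acyclic in $O'$, and so it splits into $\|x-x^O\|_1/4$ directed paths. None of them is longer than $\ell$. Otherwise, a return path of length at most $\ell$ would complete it to a closed directed walk with most of its steps in $F$, and one of the cycles making up this walk would have most of its edges in $F$.

Finally, $\|x-x^O\|_1$ is at most a constant times the sum of two quantities: the number of changes to $R_a^\pm$, and the total change in the values $y_v(a)$. Summing over all arcs and times, the recourse is $O(L^2\cdot L^3W')=O(L^{23}m+L^5W)$. This also covers the unsampled edges and the edges that move between samples.
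\end{proof}

\subsection{Equitable Coloring for General Graphs}

To combine Lemmas \ref{lem:tables} and \ref{lem:expander}, we partition an arbitrary graph into stars and expanding blocks with small loads. We start with a static partition.

\begin{lemma}\label{lem:static}
Any set of at most $N$ edges can be partitioned into blocks, with every load $O(Ld)$, so that each block is either a star or an \emph{expander}. By the latter we mean a block on a vertex set $V_0$ with degrees $\mu(v)\ge d$ in which $|\delta(S)|\ge2\phi\mu(S)$ whenever $\mu(S)\le\mu(V_0)/2$.
\end{lemma}

\begin{proof}
We work in rounds. In each round, take a bipartite subgraph containing $m'$ of the unplaced edges, where $m'$ is at least half their number. Apply the following two rules to it as long as possible, where the volume of a set is the sum of its current degrees.

First, if a vertex has positive degree less than $d$, remove its edges and place each in this round's star centered at the other endpoint. Second, if a subset $S$ of a component has at most half of that component's volume, and $|\delta(S)|$ is less than $2\phi$ times the volume of $S$, postpone $\delta(S)$ to later rounds. When neither rule applies, the components that still have edges are expanders.

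Charge each use of the second rule to the edge ends in $S$, at $2\phi$ each. An end is charged at most $L$ times, because the volume of its component at least halves each time. Thus at most $2\phi L\cdot2m'=m'/2$ edges are postponed. Every round places a quarter of the remaining edges, so $3L$ rounds suffice. In one round, a vertex lies in at most one expander, is the center of at most one star, and has fewer than $d$ edges as a leaf. Its load grows by at most $d+2k\le3d$.
\end{proof}

We store the edges in levels $E_0,\dots,E_L$, each partitioned into blocks. Updates change this partition as follows.

\begin{algorithm}[H]
\textsc{Insert}$(e)$:
\begin{enumerate}
\item Let $j$ be least such that $1+|E_0|+\dots+|E_j|\le2^j$.
\item Remove all blocks of levels $0,\dots,j$, and put their edges and $e$ in $E_j$.
\item Partition $E_j$ by Lemma \ref{lem:static}, and add the resulting blocks one at a time.
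\end{enumerate}
\caption{Inserting an Edge}\label{alg:insert}
\end{algorithm}

\begin{algorithm}[H]
\textsc{Delete}$(e)$:
\begin{enumerate}
\item Delete $e$ from its block $B$. If $B$ was created as a star, stop.
\item While $\mu(V_B)\ge\frac34\mu(V_0)$ and some $S\subseteq V_B$ has $\mu(S)\le\mu(V_B)/2$ and $|\delta(S)|<\phi\mu(S)$, evict from $B$ all edges that touch $S$, and remove $S$ from $V_B$.
\item If $\mu(V_B)<\frac34\mu(V_0)$, evict the remaining edges of $B$ and remove $B$.
\item Run \textsc{Insert} on each evicted edge.
\end{enumerate}
\caption{Deleting an Edge}\label{alg:delete}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We maintain the blocks with Algorithms \ref{alg:insert} and \ref{alg:delete}, and pass every change to Lemma \ref{lem:tables}, treating an eviction as a deletion. There are $L+1$ levels, so all loads are $O(L^2d)$ and we may take $\lambda=O(L^{16})$.

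At the end of each update, we realize the table of every block. Each expander is expanding at that point, so Lemma \ref{lem:expander} applies to it. In a star, we color the edges at each leaf according to the row of that leaf, and (b) makes the counts at the center correct. The recourse of a star is at most a constant times its initial size plus the movement of its table. Once all tables are realized, $\deg^\alpha(v)=t(v,\alpha)$. So the discrepancy is at most $2$ by Lemma \ref{lem:tables}.

For the recourse, we first count evictions. Consider an expander from which the adversary has deleted $u$ edges, and let $Z=V_0\setminus V_B$. Step 2 removes at most half of the remaining weight at a time, and runs only while $\mu(Z)\le\frac14\mu(V_0)$. Hence $\mu(Z)\le\frac58\mu(V_0)$, and the original expander has at least $2\phi\cdot\frac35\mu(Z)$ edges between $Z$ and $V_B$. Each of them either was deleted by the adversary or lay in $\delta(S)$ when some $S$ was removed. Therefore
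\[
\tfrac65\phi\mu(Z)\le u+\phi\mu(Z),\qquad\text{that is,}\qquad\mu(Z)\le5u/\phi .
\]
At most $\mu(Z)$ edges are evicted if Step 3 never applies, and at most $\mu(V_0)/2\le2\mu(Z)$ if it does. It follows that $T$ updates cause $O(LT)$ calls to \textsc{Insert}.

A call to \textsc{Insert} builds blocks with at most $2^j$ edges in total. If $j\ge1$, then by the choice of $j$ at least $2^{j-1}$ edges rise from lower levels. An edge rises at most $L$ times each time it is inserted or reinserted. So the added blocks have $M=O(L^2T)$ edges in total.

By Lemma \ref{lem:tables}, the tables have total movement $O(\lambda LM)=O(L^{17}M)$. Summing Lemma \ref{lem:expander} and the bound for stars over all blocks, the total recourse is $O(L^{23}M)=O(T\log^{25}N)$.
\end{proof}

\end{document}
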